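\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norme}[1]{\left\Vert #1\right\Vert}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{remark}[theorem]{REMARK}

\begin{document}

\title{A short proof of the propagation of velocity moments for the magnetized Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Rege's theorem on the propagation of velocity moments of order $k>2$ for the three-dimensional Vlasov--Poisson system in an external magnetic field. We rank the particles by their initial speed plus the total variation of their velocity. By symmetry, it is enough to estimate the force that each particle receives from those of lower rank, and this takes one explicit multiplier and one integral in polar coordinates. In the full space, the estimate holds for every $k\geq 1$ and every bounded magnetic field, and it does not use the energy. A variant gives every $k\geq 2$ on the torus.
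\end{abstract}

\section{Introduction}

This paper concerns the magnetized Vlasov--Poisson system
\begin{equation}\label{sys:VPB}\tag{VPB}
\left\{
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+(E+v\wedge B)\cdot\nabla_v f=0,\\
&f(0,x,v)=f^{in}(x,v)\geq 0,
\end{aligned}
\right.
\end{equation}
for $t\geq0$ and $(x,v)\in\R^3\times\R^3$. The magnetic field $B(t,x)$ is prescribed, while the electric field is created by the particles:
\begin{equation}
E=K\ast\rho,\qquad K(x)=\frac{x}{4\pi|x|^3},\qquad \rho(t,x)=\int f(t,x,v)\,dv.
\end{equation}
The question is whether a velocity moment that is finite initially stays bounded on bounded time intervals.

For $B=0$, weak solutions go back to Arsenev \cite{AR75}. Pfaffelmoser \cite{P92} and Schaeffer \cite{S91} obtained global classical solutions by following the characteristics, and Lions and Perthame \cite{LP91} did so by propagating moments of order $k>3$. Pallard \cite{P12} reached $k>2$. On the torus, Chen and Chen \cite{CC19} obtained $k>3$, and Wang \cite{W26a} recently obtained $k>2$.

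In the magnetized case, Rege treated constant fields in \cite{R21}, and then fields $B=B(t)$ and all orders $k>2$ in \cite[Theorem 2.1]{R23}. The latter is the theorem that we reprove. Its original proof follows \cite{P12}: it combines a three-part splitting of phase space, a geometric study of the trajectories, a selection of time scales and an interpolation with the energy. Fields depending on $x$ were considered in \cite{BGIJ} for the planar and screened equations, and by Wu \cite{Wu26} for \eqref{sys:VPB} itself. Wu's argument is the simplest earlier one that we know. Like \cite{W26a}, it rests on Serre's compensated integrability theorem \cite{Se19}, whose proof goes through the Monge--Amp\`ere equation. It adds a determinant bound for weighted kinetic tensors, the Hardy--Littlewood--Sobolev inequality, and the bootstrap
\[
\rho\in L^2_{t,x}\ \Rightarrow\ M_3\ \Rightarrow\ \rho\in L^{22/9}_{t,x}\ \Rightarrow\ M_5\ \Rightarrow\ \rho\in L^{10/3}_{t,x},
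\]
where $M_k$ is the moment of order $k$.

Our moment estimate uses only calculus, H\"older's inequality and the invariance of phase-space volume. It needs no $L^p$ bound on $\rho$ or $E$ and no energy, and it treats all orders at once. We attach to each particle a number $S$, its initial speed plus the total variation of its velocity over a short time interval. In the estimate for the $k$th moment of $S$, the two particles of an interacting pair can be exchanged, so we may assume that the source of the force has the smaller $S$. The relative velocity is then at most $2S$, and so is its total variation. The first bound controls close encounters and the second controls all the others. Both contributions are linear in $S$ with a small coefficient, so they can be absorbed.

Several ingredients come from earlier work. Separating close encounters from the others, and integrating the latter in time, is the idea of \cite{P92,S91}. The multiplier $w\cdot y/(d+|y|)$, for a relative position $y$ and a relative velocity $w$, is due to Gasser, Jabin and Perthame \cite{GJP00}. The closest work to ours is Wang's paper on the relativistic system \cite{W26b}, which uses this multiplier with $d$ proportional to $|w|^{-2}$. Our Lemma \ref{lem:curve} is the nonrelativistic, single-curve form of the computation in \cite[Proposition 3.1]{W26b}. Wang also exchanges particles, according to their instantaneous momenta, within a short-range estimate based on heat kernels, square functions and a maximal inequality. The force accumulated along a trajectory is used as a label by Katriadakis \cite{K26}, together with Serre's theorem. Our contribution is to order the pairs by the time-independent label $S$ before estimating anything. No weight then has to be differentiated, the short-range part is an explicit integral, and the estimate closes in one step.

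As in \cite{R23}, our statements concern a solution obtained by regularization, whereas those of \cite{Wu26} apply to every weak solution with bounded kinetic energy. We do not discuss the uniqueness results of \cite{R23}. On the other hand, we reach the orders $1\leq k<2$, where the energy may be infinite. This answers the question in \cite[Remark 1.6]{W26b} for $k\geq1$. The range $0<k<1$ is not covered.

\medskip
\textbf{Outline of the paper:} After fixing notation, we state the results in Section \ref{sec:results}. The moment estimate in the full space is proved in Sections \ref{sec:short} and \ref{sec:long}, and its periodic variant in Section \ref{sec:per}. The appendix contains the routine passage from regularized to weak solutions.

\subsection{Preliminaries}\label{sec:prelim}

We assume $f^{in}\neq0$ and write $z=(x,v)$ and
\[
m=\norme{f^{in}}_1,\qquad a=\norme{f^{in}}_\infty,\qquad M_k(t)=\int|v|^kf(t,z)\,dz .
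\]
Once $T>0$ is given, $\norme{B}_\infty$ stands for the norm of $B$ in $L^\infty([0,T]\times\R^3)$. A \emph{weak solution} is a nonnegative $f\in L^\infty(\R_+;L^1\cap L^\infty)$ such that, for all $t\geq0$ and $\varphi\in C_c^\infty(\R^6)$,
\begin{equation}\label{eq:weak}
\int f(t)\varphi\,dz=\int f^{in}\varphi\,dz+\int_0^t\!\!\int f\,A\cdot\nabla_z\varphi\,dz\,ds,\qquad A=(v,E+v\wedge B).
\end{equation}

Let $\eta_n\geq0$ be a radial mollifier supported in $\{|x|\leq1/n\}$, and let $K_n=K\ast\eta_n$. By Newton's theorem $K_n(x)=K(x)\int_{|y|\leq|x|}\eta_n$, so $|K_n|\leq|K|$ and $\norme{K_n-K}_1\to0$. A \emph{regularized solution} is a solution of \eqref{sys:VPB} in which $K$ is replaced by $K_n$, the field $B$ is smooth, and $f^{in}$ is bounded and compactly supported. It is transported by the characteristics $(X,V)(s,z)$, which solve
\begin{equation}\label{eq:chara}
\dot X=V,\qquad \dot V=E(s,X)+V\wedge B(s,X),\qquad (X,V)(0,z)=z.
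\end{equation}
The field $A$ is divergence free, so $z\mapsto(X,V)(s,z)$ preserves volume and the $L^1$ and $L^\infty$ norms of $f$ are constant. With $d\mu=f^{in}(z)\,dz$, we have
\begin{equation}\label{eq:lagr}
M_k(s)=\int|V(s,z)|^k\,d\mu(z),\qquad E(s,x)=\int K_n\big(x-X(s,z')\big)\,d\mu(z').
\end{equation}
Finally, on a time interval $[0,\tau]$ we define
\begin{equation}\label{def:S}
S(z)=|v|+\int_0^\tau|\dot V(s,z)|\,ds .
\end{equation}
This function is continuous, hence bounded on the support of $\mu$, and $|V(s,z)|\leq S(z)$ for $0\leq s\leq\tau$.

\section{Results}\label{sec:results}

\begin{theorem}\label{theo:main}
Let $k\geq1$, and let $0\leq f^{in}\in L^1\cap L^\infty(\R^3\times\R^3)$ satisfy $M_k(0)<\infty$. Assume that $B\in L^\infty([0,T]\times\R^3)$ for every $T>0$. Then \eqref{sys:VPB} has a weak solution such that, for every $T>0$,
\begin{equation}\label{ineq:main}
\sup_{0\leq t\leq T}M_k(t)\leq 2^{k(1+T/\tau_*)}M_k(0),\qquad\text{where}\quad \frac1{\tau_*}=4\norme{B}_\infty+10240\,ma .
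\end{equation}
If moreover $\nabla_xB\in L^1_{\loc}([0,\infty)\times\R^3)$, and in particular if $B=B(t)$, then
\begin{equation}\label{eq:cont}
f\in C(\R_+;L^p(\R^3\times\R^3))\cap L^\infty(\R_+;L^p(\R^3\times\R^3))\qquad(1\leq p<\infty).
\end{equation}
\end{theorem}

The case $k>2$, $B=B(t)$ is \cite[Theorem 2.1]{R23}, here with an explicit constant that does not involve the energy. (If $B$ is given only on $[0,T]$, extend it by zero.) The theorem comes from the following bound.

\medskip
\noindent\textbf{Main estimate on $S$:} for a regularized solution, $k\geq1$ and $0<\tau\leq\min(T,\tau_*)$,
\begin{equation}\label{ineq:mainS}
\int S^k\,d\mu\leq2^kM_k(0).
\end{equation}

\begin{remark}
The proof of \eqref{ineq:mainS} uses only the size of the kernel, so it also applies to the gravitational sign. Since $\tau_*$ does not depend on $k$, taking $k$th roots and letting $k\to\infty$ shows that the radius of the velocity support grows at most by the factor $2^{1+T/\tau_*}$.
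\end{remark}

On $\T^3=\R^3/\Z^3$ the kernel is $K=-\nabla G$, where $-\Delta G=\delta_0-1$. The next statement contains \cite[Theorem 2.4]{R23}, which assumes $k>3$ and $B=B(t)$.

\begin{theorem}[Periodic case]\label{theo:per}
For $k\geq2$, Theorem \ref{theo:main} holds on $\T^3\times\R^3$, with $\tau_*$ replaced by a positive number that depends only on $\norme{B}_\infty$, $m$, $a$ and an upper bound for $M_2(0)$.
\end{theorem}

\section{Propagation of velocity moments}\label{sec:prop}

Throughout this section $f$ is a regularized solution.

\subsection{The case $T\leq\tau_*$}\label{sec:short}

We start with an inequality that holds for any curve.

\begin{lemma}\label{lem:curve}
Let $Y\in C^2([0,\tau];\R^3)$, $W=\dot Y$ and $L=|W(0)|+\int_0^\tau|\dot W|\,ds$. For every $\lambda>0$,
\[
\int_{\{s\,:\,|W|^2|Y|>\lambda\}}\frac{ds}{|Y|^2}\leq\frac{10L}{\lambda}.
\]
\end{lemma}

\begin{proof}
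Set $D=\lambda+|w|^2|y|$ and $\phi(y,w)=|w|^2(w\cdot y)/D$. Then $|\phi|\leq|w|$, and $\phi$ is $C^1$ because $u\mapsto u/(\lambda+|u|)$ is $C^1$ on $\R^3$. Direct differentiation gives
\[
w\cdot\nabla_y\phi=\frac{|w|^4}{D}-\frac{|w|^4(w\cdot y)^2}{|y|D^2}\geq\frac{\lambda|w|^4}{D^2},
\qquad
\nabla_w\phi=\frac{|w|^2y}{D}+\frac{2\lambda(w\cdot y)w}{D^2}.
\]
Since $D^2\geq4\lambda|w|^2|y|$, we have $|\nabla_w\phi|\leq3/2$. Integrating $\frac{d}{ds}\phi(Y,W)$ over $[0,\tau]$ therefore yields
\[
\int_0^\tau\frac{\lambda|W|^4\,ds}{(\lambda+|W|^2|Y|)^2}\leq|W(0)|+|W(\tau)|+\frac32\int_0^\tau|\dot W|\,ds\leq\frac52L .
\]
Where $|W|^2|Y|>\lambda$, the integrand on the left is at least $\lambda/(4|Y|^2)$.
\end{proof}

The interaction between two particles is measured by the symmetric function
\[
J(z,z')=\int_0^\tau\frac{ds}{|X(s,z)-X(s,z')|^2}.
\]
We next bound the total effect on a given particle of all those with smaller $S$.

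\begin{lemma}\label{lem:lower}
For every $z$,
\[
\int_{\{z'\,:\,S(z')\leq S(z)\}}J(z,z')\,d\mu(z')\leq2\pi\sqrt{640\,ma\tau}\;S(z).
\]
\end{lemma}

\begin{proof}
For $S(z')\leq S(z)$, let $Y=X(\cdot,z)-X(\cdot,z')$ and $W=\dot Y$. By \eqref{def:S},
\begin{equation}\label{ineq:L}
|W(s)|\leq|W(0)|+\int_0^\tau|\dot W|\leq S(z)+S(z')\leq2S(z).
\end{equation}
Fix $\lambda>0$ and split the integral in $(s,z')$ into two parts.

\emph{The part $|W|^2|Y|>\lambda$.} By Lemma \ref{lem:curve} and \eqref{ineq:L}, the time integral is at most $20S(z)/\lambda$ for each $z'$. This part is thus at most $20mS(z)/\lambda$.

\emph{The part $|W|^2|Y|\leq\lambda$.} For fixed $s$, the change of variables $z'\mapsto(y,w)=(Y(s),W(s))$ preserves volume. As $f^{in}\leq a$, this part is at most
\[
a\tau\int_{|w|\leq2S(z)}\int_{|y|\leq\lambda/|w|^2}\frac{dy}{|y|^2}\,dw
=a\tau\int_{|w|\leq2S(z)}\frac{4\pi\lambda}{|w|^2}\,dw=32\pi^2a\tau\lambda\,S(z).
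\]
Choosing $\lambda$ to make the two bounds equal gives the result.
\end{proof}

\begin{proposition}\label{prop:short}
The main estimate \eqref{ineq:mainS} holds.
\end{proposition}

\begin{proof}
From \eqref{eq:chara}, \eqref{eq:lagr} and $|V|\leq S$ we get
\begin{equation}\label{ineq:S}
S(z)\leq|v|+\tau\norme{B}_\infty S(z)+\frac1{4\pi}\int J(z,z')\,d\mu(z').
\end{equation}
We multiply by $S(z)^{k-1}$ and integrate against $\mu$. Let $H=\int S^k\,d\mu$, which is finite. On the set $\{S(z')>S(z)\}$ we bound $S(z)^{k-1}$ by $S(z')^{k-1}$ and exchange $z$ and $z'$. Since $J$ is symmetric, this and Lemma \ref{lem:lower} give
\begin{align*}
\frac1{4\pi}\iint S(z)^{k-1}J(z,z')\,d\mu(z')\,d\mu(z)
&\leq\frac1{2\pi}\iint_{S(z')\leq S(z)}S(z)^{k-1}J(z,z')\,d\mu(z')\,d\mu(z)\\
&\leq\sqrt{640\,ma\tau}\;H .
\end{align*}
Applying H\"older's inequality to $\int|v|S^{k-1}d\mu$, we arrive at
\begin{equation}\label{ineq:H}
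H\leq M_k(0)^{1/k}H^{1-1/k}+\Big(\tau\norme{B}_\infty+\sqrt{640\,ma\tau}\Big)H .
\end{equation}
For $\tau\leq\tau_*$, each term in the parentheses is at most $1/4$. Hence $H^{1/k}\leq2M_k(0)^{1/k}$.
\end{proof}

Since $|V|\leq S$, it follows that $M_k(t)\leq2^kM_k(0)$ for $0\leq t\leq\min(T,\tau_*)$.

\subsection{The case $T\geq\tau_*$}\label{sec:long}

Divide $[0,T]$ into at most $1+T/\tau_*$ intervals of length at most $\tau_*$. At the start of each of them, $f$ has compact support, mass $m$ and supremum $a$. Proposition \ref{prop:short} therefore applies on each interval with the same $\tau_*$, and $M_k$ grows there by a factor of at most $2^k$. This proves \eqref{ineq:main} for regularized solutions. The limit taken in the appendix completes the proof of Theorem \ref{theo:main}.

\subsection{The periodic case}\label{sec:per}

Only Lemma \ref{lem:lower} has to be modified, because a pair can now meet many times. In this subsection, constants $C$ depend only on $m$, $a$ and an upper bound for $M_2(0)$. We assume $\tau\leq1$ and $\tau\norme{B}_\infty\leq1/4$, write $|y|_\T=\operatorname{dist}(y,\Z^3)$, and use this distance in the definition of $J$. Recall that $G$ is even, is smooth away from $0$, and differs from $1/(4\pi|y|)$ by a smooth function near $0$. Hence $G_n=G\ast\eta_n$ satisfies
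\[
G_n\geq-C,\qquad \norme{G_n}_{5/4}\leq C,\qquad |K_n(y)|\leq C|y|_\T^{-2}.
\]

\emph{A bound from the energy.} By \eqref{eq:chara}, the quantity $M_2(t)+\int\rho\,(G_n\ast\rho)\,dx$ is constant. We also have $\norme{\rho}_{5/3}\leq CM_2^{3/5}$, by optimizing $R$ in $\rho\leq CR^3+R^{-2}\int|v|^2f\,dv$. Young's inequality then bounds the initial energy, and so $M_2(t)+\norme{\rho(t)}_{5/3}\leq C$ for all $t$. Next, $\norme{E}_{10/3}\leq\norme{K_n}_{10/7}\norme{\rho}_{5/3}\leq C$, whence $\int\rho|E|^{4/3}dx\leq C$. Since $\frac34S\leq|v|+\int_0^\tau|E(s,X)|\,ds$, H\"older's inequality in time gives
\begin{equation}\label{ineq:43}
\int(1+S)^{4/3}\,d\mu\leq C .
\end{equation}

\emph{The curve inequality.} Lift the curve $Y$ of Lemma \ref{lem:curve} to $\R^3$. Since $|W|\leq L$, we can cut $[0,\tau]$ into at most $1+\tau L$ intervals, on each of which $Y$ travels a distance of at most $1$. On such an interval, at most $64$ lattice points $\alpha$ can be nearest to $Y$. Applying Lemma \ref{lem:curve} there to each $Y-\alpha$, we find
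\begin{equation}\label{ineq:curveper}
\int_{\{|W|^2|Y|_\T>\lambda\}}\frac{ds}{|Y|_\T^2}\leq\frac{640\,L(1+\tau L)}{\lambda}.
\end{equation}

\emph{The substitute for Lemma \ref{lem:lower}.} We repeat its proof with a threshold that depends on the pair:
\[
\lambda=\tau^{-1/2}\Big(1+S(z)\,\big(1+S(z')\big)^{-4/3}\Big).
\]
As $L\leq2S(z)$, the right side of \eqref{ineq:curveper} is at most $C\sqrt\tau\,S(z)(1+S(z'))^{4/3}$. By \eqref{ineq:43}, the first part is at most $C\sqrt\tau\,S(z)$. In the second part we use $S(z')\geq|V(s,z)-W(s)|$ and obtain the bound
\[
4\pi a\sqrt\tau\,\sup_{u\in\R^3}\int_{|w|\leq2S(z)}\frac{1+S(z)(1+|u-w|)^{-4/3}}{|w|^2}\,dw\leq C\sqrt\tau\,S(z).
\]
For the last inequality, splitting according to whether $|w|\leq|u-w|$ shows that
\[
\int(1+|u-w|)^{-4/3}|w|^{-2}\,dw\leq2\int(1+|w|)^{-4/3}|w|^{-2}\,dw<\infty .
\]

Thus Lemma \ref{lem:lower} holds with right side $C\sqrt\tau\,S(z)$, and \eqref{ineq:H} holds with $C\sqrt\tau$ in place of $\sqrt{640\,ma\tau}$. This gives \eqref{ineq:mainS} as soon as $C\sqrt\tau\leq1/4$. Since $M_2(t)\leq C$ for all $t$, the iteration of Section \ref{sec:long} runs with a fixed step. Together with the appendix, this proves Theorem \ref{theo:per}.

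\section*{Appendix}

We construct the weak solution by the usual regularization method \cite{AR75}. We write the argument in $\R^3$. It is the same on $\T^3$, where no control of large $x$ is needed.

\medskip
\emph{Regularized solutions.} Let $f_n^{in}=f^{in}\mathbf 1_{|z|\leq n}$. Extend $B$ by zero to $t<0$, and let $B_n$ be its mollification in $(t,x)$ by a kernel supported in $t\geq0$. Then $B_n\to B$ in $L^1_{\loc}$ and $\norme{B_n}_\infty\leq\norme{B}_\infty$ for every $T$. With these data, \eqref{eq:chara} and \eqref{eq:lagr} form an ordinary differential equation for $(X,V)(s,\cdot)$ in the Banach space $C(\{|z|\leq n\};\R^6)$. Its right side is locally Lipschitz and grows at most linearly, so it has a global solution. The resulting field $E_n$ is continuous and is smooth in $x$ with bounded derivatives, so the flow extends to all of $\R^6$. Transporting $f^{in}_n$ by this flow gives a regularized solution $f_n$. Truncation only decreases $m$, $a$ and the initial moments. Hence the $f_n$ satisfy \eqref{ineq:main} with a right side independent of $n$, and their first moments are uniformly bounded on $[0,T]$.

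\medskip
\emph{Passage to the limit.} Since $|K_n|\leq|K|\in L^1+L^\infty$, the fields $E_n(t)$ are bounded in $L^1+L^\infty$. By \eqref{eq:weak}, the functions $t\mapsto\int f_n(t)\varphi$ are then uniformly Lipschitz on $[0,T]$ for each $\varphi\in C_c^\infty$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence with $f_n(t)\rightharpoonup f(t)$ weakly-$*$ in $L^\infty$ for every $t$, where $f$ is weakly-$*$ continuous in time. By lower semicontinuity, $0\leq f\leq a$, $\norme{f(t)}_1\leq m$, and $f$ satisfies \eqref{ineq:main}.

For $\Gamma\in C_c(\R^3)$, the bound on the first moments implies that $\Gamma\ast\rho_n\to\Gamma\ast\rho$ pointwise and boundedly. Such functions $\Gamma$ approximate $K$ in $L^1+L^\infty$, and convolution with $\rho_n(t)$ or $\rho(t)$ has norm at most $m$ on this space. As $\norme{K_n-K}_1\to0$, it follows that $E_n\to E=K\ast\rho$ in $L^1_{\loc}([0,\infty)\times\R^3)$. We can therefore pass to the limit in \eqref{eq:weak}, and $f$ is a weak solution.

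\medskip
\emph{Continuity in time.} Assume that $\nabla_xB\in L^1_{\loc}$. We use two classical results.
\begin{itemize}
\item The Calder\'on--Zygmund inequality \cite{St70}: $\norme{\nabla K\ast\rho}_{4/3}\leq C\norme{\rho}_{4/3}$.
\item The DiPerna--Lions commutator theorem \cite[Theorem II.1]{DL89}: let $A\in L^1_{\loc}([0,\infty);W^{1,1}_{\loc})$, let $f\in L^\infty$ solve $\partial_tf+A\cdot\nabla_zf=0$, and let $f^\varepsilon$ be its mollification in $z$. Then $\partial_tf^\varepsilon+A\cdot\nabla_zf^\varepsilon\to0$ in $L^1_{\loc}([0,\infty)\times\R^6)$.
\end{itemize}
Optimizing $R$ in $\rho\leq\frac{4\pi}3aR^3+R^{-1}\int|v|f\,dv$ shows that $\rho(t)$ is bounded in $L^{4/3}$ on $[0,T]$. By the first result, our field $A$ has the regularity required in the second. Multiply the equation for $f^\varepsilon$ by $2f^\varepsilon\varphi$, integrate, and let $\varepsilon\to0$. Since $\operatorname{div}A=0$, we obtain for every $t$
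\[
\int f(t)^2\varphi\,dz=\int(f^{in})^2\varphi\,dz+\int_0^t\!\!\int f^2A\cdot\nabla_z\varphi\,dz\,ds .
\]
So $t\mapsto\int f(t)^2\varphi$ is continuous. Together with weak continuity, this gives $f\in C(\R_+;L^2_{\loc})$.

It remains to control the tails. From $|X(t,z)-x|\leq\int_0^t|V|\,ds$ and the bound on the first moments, we get for $t\leq T$
\[
\int_{\{|x|>2R\}\cup\{|v|>R\}}f_n(t)\,dz\leq\int_{|x|>R}f^{in}\,dz+\frac{C_T}{R},
\]
and $f(t)$ inherits this bound. Hence $f\in C(\R_+;L^1)$, and \eqref{eq:cont} follows because $0\leq f\leq a$. \qed

\end{document}
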